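\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\lcm}{lcm}

\title[A short proof of the $P_{12}$-theorem]{Splitting wild fibres: a short proof of the $P_{12}$-theorem in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catanese and Li on the plurigenera of surfaces of Kodaira dimension $1$, which is the main step in the $P_{12}$-theorem in positive characteristic.

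In the canonical divisor formula a wild fibre counts as several tame ones. This reduces all elliptic and quasi-elliptic surfaces at once to the numerical problem of characteristic zero, which is solved by one inequality and a table with five rows.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to give a simpler proof of the following result of Catanese and Li \cite{CL}.

\medskip
\noindent{\bf Main Theorem.}
{\em Let $k$ be an algebraically closed field of any characteristic. The plurigenera $P_n(S)=h^0(\hol_S(nK_S))$ of a smooth projective surface $S$ over $k$ with $\Kod(S)=1$ have the following properties:
\begin{enumerate}
\item $P_{12}(S)\geq 2$;
\item $P_n(S)\geq 1$ for some $n$ with $1\leq n\leq 4$;
\item $P_n(S)\geq 2$ for some $n$ with $1\leq n\leq 8$;
\item $P_n(S)\geq 2$ for every $n\geq 14$.
\end{enumerate}}
\medskip

In characteristic zero (1) goes back to Enriques \cite{Enr14}. Katsura and Ueno \cite{KU85} proved (4) for elliptic surfaces, and the pluricanonical systems of quasi-elliptic surfaces were studied further in \cite{Kat,KS}. Statement (1) is what was needed to put the Bombieri--Mumford classification in its classical form.

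\medskip
\noindent{\bf $P_{12}$-Theorem.}
{\em A smooth projective surface over $k$ has Kodaira dimension $-\infty$, $0$, or at least $1$ according as $P_{12}$ is $0$, $1$, or at least $2$. In the last case the Kodaira dimension is $1$ or $2$ according as the minimal model has $K^2=0$ or $K^2>0$.}
\medskip

The difficulty of the Main Theorem lies in the fibrations over $\PP^1$ with wild fibres. The proof in \cite{CL}, the only earlier one we know of the full statement, divides these according to $\chi(\hol_S)$ and the torsion of $R^1f_*\hol_S$. It then subdivides them according to the number of multiple fibres, their coefficients in $K_S$, the orders of their normal bundles and the characteristic, and estimates the plurigenera in each subcase.

We replace this analysis by one identity. A tame fibre of multiplicity $m$ contributes $1-1/m$ to the canonical divisor formula. We show that the contribution of \emph{any} multiple fibre is a sum of terms of this shape (Proposition~\ref{split}). The resulting {\bf virtual multiplicities} bound the plurigenera from below by the formula of characteristic zero. In the critical case, where the base is $\PP^1$ and there are three of them, they also obey the constraint of characteristic zero: each divides the least common multiple of the other two. It follows that $K_S$ is numerically $v$ times a fibre with $v\geq 1/6$. Over $\PP^1$ one has $P_n\geq (n-1)v-1$, so (4) needs no discussion of residue classes. The characteristic never enters the argument, and quasi-elliptic fibrations need no separate treatment.

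We take for granted only the foundational results stated in Section~\ref{found}. The three lemmas of Section~\ref{aux} are proved in full, but their content is known. Lemma~\ref{jump} belongs to Raynaud's theory of jumping values (\cite{Ray76}; see \cite[\S 2]{KU85}, \cite[\S 2]{BT14}). The treatment in \cite{CL} uses the Picard groups of the thickened fibres and a theorem of Oort; here a dimension count and duality suffice. Lemmas~\ref{alb} and~\ref{lcm} are essentially Lemma~3.4 and Theorem~3.3 of \cite{KU85}, and the methods of their proofs are known too; compare \cite[\S\S 3--4]{BaM}. That a wild fibre can be a limit of several tame ones is familiar from examples in \cite{KU85}. Our contribution is the numerical counterpart of this phenomenon, which requires no deformation, and the reduction that it makes possible.

\section{The classification theorem and the canonical divisor formula}\label{found}

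A minimal surface of Kodaira dimension $0$ has $12K_S$ trivial \cite{BM77,BM76}, and on a surface of general type $|nK_S|$ is birational for $n\geq 5$ \cite{Bom73,Eke88}. Hence the $P_{12}$-Theorem follows from (1) of the Main Theorem.

Since plurigenera are birational invariants, \emph{from now on $S$ is minimal with $\Kod(S)=1$}. We write $\chi=\chi(\hol_S)$, $P_n=P_n(S)$, and $q$ for the dimension of the Albanese variety. Linear equivalence is denoted by $\sim$, and the integral part of $x$ by $[x]$. We use the following standard facts (\cite{Mum69,BM77}; see also \cite{Bad}).

\begin{itemize}
\item[(A)] $K_S^2=0$, and there is an elliptic or quasi-elliptic fibration $f:S\to C$, with $f_*\hol_S=\hol_C$, over a smooth curve of genus $g$. We denote a general fibre by $F$, and write any fibre as $mE$, where $m\geq 1$ and the coefficients of $E$ have no common factor. Each component $\Gamma$ of $E$ has $K_S\cdot\Gamma=E\cdot\Gamma=0$.
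\item[(B)] $H^0(\hol_E)=k$, and an invertible sheaf on $E$ which has degree zero on each component and has a nonzero section is trivial. In particular such a section vanishes nowhere.
\item[(C)] Noether's formula: $12\chi=K_S^2+2-4q+b_2(S)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2]{BM77}}]\label{bm}
Let $m_iE_i=f^*(x_i)$, $i=1,\dots,r$, be the multiple fibres. The sheaf $R^1f_*\hol_S$ is the direct sum of an invertible sheaf and a torsion sheaf supported in $\{x_1,\dots,x_r\}$. If $t_i$ is the length of the latter at $x_i$, then
$$K_S\sim f^*\delta+\sum_i a_iE_i,\qquad 0\leq a_i<m_i,\qquad \deg\delta=2g-2+\chi+\sum_i t_i .$$
\end{theorem}

The fibre $m_iE_i$ is {\bf tame} if $t_i=0$ and {\bf wild} otherwise. We call $c_i:=t_i+a_i/m_i$ its {\bf contribution}. Thus $K_S$ is numerically equivalent to $vF$, where
\begin{equation}\label{vol}
v:=2g-2+\chi+\sum_i c_i ,
\end{equation}
and $v>0$ because $\Kod(S)=1$. The divisor $nK_S$ is equivalent to the pull-back of $n\delta+\sum_i[na_i/m_i]\,x_i$ plus an effective divisor. So Riemann--Roch on $C$ gives
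\begin{equation}\label{rr}
P_n\geq (2n-1)(g-1)+n\chi+\sum_i\,[nc_i]\qquad (n\geq 1).
\end{equation}

\section{Auxiliary results}\label{aux}

Fix a multiple fibre $mE$, and drop the index $i$. For $n\geq 1$ let $o_n$ be the order of $\hol_{nE}(E)$ in $\Pic(nE)$, and put $\nu:=o_1$. As $\hol_S(mE)$ is trivial near $E$, we have
$$o_n\mid o_{n+1}\mid m .$$
Call $n\geq 1$ a {\bf jumping value} if $h^0(\hol_{nE})>h^0(\hol_{(n-1)E})$. With this convention $1$ is a jumping value.

\begin{lemma}\label{jump}
{\rm (i)} An integer $n\geq 1$ is a jumping value if and only if $o_n\mid a+n$.

{\rm (ii)} If $n$ is a jumping value, the next one is $n+o_n$.
\end{lemma}

\begin{proof}
For $j\in\ZZ$ put $h(n,j):=h^0(\hol_{nE}(jE))$, with $h(0,j)=0$, and consider
$$0\to\hol_{(n-1)E}((j-1)E)\to\hol_{nE}(jE)\to\hol_E(jE)\to 0 .$$
By (B), $h^0(\hol_E(jE))\leq 1$, and a section of the middle sheaf has nonzero restriction to $E$ exactly when it trivializes that sheaf. Hence
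\begin{equation}\label{first}
h(n,j)-h(n-1,j-1)=\begin{cases}1&\text{if } o_n\mid j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By Riemann--Roch on $S$ we have $\chi(\hol_{nE}(jE))=0$. The dualizing sheaf of $nE$ is $\hol_{nE}(K_S+nE)\cong\hol_{nE}((a+n)E)$. So duality gives $h(n,j)=h(n,a+n-j)$, and turns \eqref{first} into
\begin{equation}\label{second}
h(n,j)-h(n-1,j)=\begin{cases}1&\text{if } o_n\mid a+n-j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The case $j=0$ is (i).

Next, \emph{if $n\geq 2$ is not a jumping value, then $o_n=o_{n-1}$.} Indeed, for $j=o_{n-1}$ the sheaf $\hol_{(n-1)E}(jE)$ is trivial, so
$$h(n,j)\geq h(n-1,j)=h(n-1,0)=h(n,0)>h(n-1,-1)=h(n-1,j-1),$$
where the two inequalities come from \eqref{second} and \eqref{first} respectively. By \eqref{first} again, $o_n\mid j$.

Now let $n$ be a jumping value and $o=o_n$, so that $o\mid a+n$. If $n<n'<n+o$, then $o$ divides $o_{n'}$ but not $a+n'$, and $n'$ is not a jumping value by (i). If $n+o$ were not a jumping value either, then $o_{n+o}=\dots=o_n=o$ would divide $a+n+o$, contradicting (i).
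\end{proof}

\begin{prop}[Splitting of a multiple fibre]\label{split}
There are an integer $s$ with $0\leq s\leq t$ and divisors $\mu_0,\dots,\mu_s\geq 2$ of $m$, with $\mu_0=m$, such that
$$t+\frac am=(t-s)+\sum_{l=0}^{s}\Bigl(1-\frac1{\mu_l}\Bigr).$$
Moreover $\mu_1=m/\nu$ if $s\geq 1$, while $m/\nu=1$ if $t=0$.
\end{prop}

\begin{proof}
Let $1=n_0<n_1<\cdots$ be the jumping values, and put $n_{-1}=0$. By Lemma~\ref{jump}(ii) the numbers $\mu_l:=m/(n_l-n_{l-1})$ are divisors of $m$, with $\mu_0=m$ and $\mu_1=m/\nu$.

Since the fibres are curves, $R^1f_*\hol_S$ commutes with base change, whence $h^0(\hol_{mE})=h^1(\hol_{mE})\leq t+1$. So at most $t+1$ jumping values are $\leq m$. By Lemma~\ref{jump}(i), $m-a$ is one of them, say $m-a=n_s$ with $s\leq t$. Then $\mu_l>1$ for $l\leq s$, and
$$\sum_{l=0}^s\frac1{\mu_l}=\frac{n_s}{m}=1-\frac am ,$$
which is the required identity. If $t=0$, then $1+\nu=n_1>m$, so $\nu=m$.
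\end{proof}

The other two lemmas are global and come from the Albanese map $\alpha:S\to A$.

\begin{lemma}\label{alb}
We have $\chi\geq -g/3$. If $g=\chi=0$, then $A$ is an elliptic curve and, for every fibre $mE$, the curve $E$ is smooth elliptic and maps onto $A$.
\end{lemma}

\begin{proof}
Let $mE$ be any fibre. If it has several components, these have negative self-intersection, so they are rational by adjunction. Otherwise $E$ is integral of arithmetic genus $1$. As $\alpha$ contracts rational curves, $\alpha(E)$ is a translate of an abelian subvariety $B\subset A$ with $\dim B\leq 1$, and $\dim B=1$ only if $E$ is smooth elliptic.

The map $S\to A/B$ contracts $E$. Hence the pull-back of an ample divisor has degree zero on $F$, all fibres are contracted, and the map factors through $C$. Its image generates $A/B$, so $q-\dim B\leq g$. Also $b_2(S)\geq 2$, since $F$ and an ample divisor are numerically independent. Now (C) gives
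$$3\chi\geq 1-q\geq 1-\dim B-g\geq -g .$$
If $g=\chi=0$, equality holds throughout, and $q=\dim B=1$.
\end{proof}

\begin{lemma}\label{lcm}
If $g=\chi=0$, then each $m_i$ divides the least common multiple $\ell$ of $m_i/\nu_i$ and the $m_j$ with $j\neq i$.
\end{lemma}

\begin{proof}
Put $E=E_i$. By Lemma~\ref{alb} the map $\Pic^0(A)\to\Pic^0(E)$ is an isogeny, hence onto. Adding to $E$ the pull-back of a suitable divisor of degree zero on $A$, we get a divisor $M$ numerically equivalent to $E$ with $\hol_E(M)\cong\hol_E$. For $D:=K_S+E+M$, adjunction gives an exact sequence
$$0\to\hol_S(K_S+M)\to\hol_S(D)\to\hol_E\to 0 .$$
The divisors $-M$ and $-M-E$ have negative degree on an ample divisor, so by duality the first two sheaves have no $H^2$. Thus $H^1(\hol_S(D))$ maps onto $H^1(\hol_E)\neq 0$. Since $\chi(\hol_S(D))=\chi=0$, we get $h^0(\hol_S(D))=h^1(\hol_S(D))>0$.

As $D\cdot F=0$, a member of $|D|$ is supported on fibres. All fibres have irreducible support and $C=\PP^1$, so Theorem~\ref{bm} yields
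$$M=D-K_S-E\sim bF+\sum_j b_jE_j\qquad (b,b_j\in\ZZ).$$
Restricting to $E$ we find $\nu_i\mid b_i$. Comparing numerical classes we find $1/m_i=b+\sum_j b_j/m_j$. The right hand side lies in $\frac1\ell\ZZ$, so $m_i\mid\ell$.
\end{proof}

\section{Proof of the main theorem}

If $g\geq 2$, then $\chi\geq -g/3>1-g$ by Lemma~\ref{alb}. So \eqref{rr} gives $P_n>(n-1)(g-1)$, hence $P_n\geq n$, and we are done. Assume therefore $g\leq 1$. Then $\chi\geq 0$, again by Lemma~\ref{alb}.

\medskip
\noindent{\bf Step 1: the virtual multiplicities.}
Apply Proposition~\ref{split} to each multiple fibre $m_iE_i$, obtaining integers $\mu_{i,0},\dots,\mu_{i,s_i}$, and set
$$e:=\chi+\sum_i(t_i-s_i)\geq 0 .$$
Let $\lambda_1\leq\dots\leq\lambda_N$ be the list formed by all the $\mu_{i,l}$ together with $2e$ copies of the number $2$. Since $[x+y]\geq[x]+[y]$ and $ne\geq 2e[n/2]$, formulae \eqref{vol} and \eqref{rr} give
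\begin{align*}
0<v&=2g-2+\sum_{j=1}^N\Bigl(1-\frac1{\lambda_j}\Bigr),\\
P_n\geq Q_n&:=(2n-1)(g-1)+\sum_{j=1}^N\Bigl[n\Bigl(1-\frac1{\lambda_j}\Bigr)\Bigr].
\end{align*}
If $g=1$, then $v>0$ forces $N\geq 1$, so $P_n\geq[n/2]$ and we are done. From now on $g=0$, and $v>0$ forces $N\geq 3$.

\medskip
\noindent{\bf Step 2: if $N=3$, each entry divides the least common multiple of the other two.}
Here $v>0$ means $\sum_j 1/\lambda_j<1$, so the number $2$ occurs at most once in the list. Hence $e=0$, that is, $\chi=0$ and $s_i=t_i$ for all $i$.

An entry $\mu_{i,l}$ with $l\geq 1$ divides the entry $\mu_{i,0}=m_i$. For the entry $m_i$ the claim follows from Lemma~\ref{lcm}, because $m_i/\nu_i$ equals $1$ if $t_i=0$, and is the entry $\mu_{i,1}$ otherwise.

\medskip
\noindent{\bf Step 3: five lists.}
We claim that our list arises from one of the five below by increasing entries and adding new ones. These operations do not decrease $v$ or any $Q_n$.
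$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|cccc}
\text{list}& v & Q_4 & Q_6 & Q_8 & Q_{12}\\ \hline
(2,2,2,2,2) & 1/2 & 3 & 4 & 5 & 7\\
(2,2,2,3)   & 1/6 & 1 & 2 & 2 & 3\\
(2,5,10)    & 1/5 & 1 & 1 & 2 & 2\\
(2,6,6)     & 1/6 & 1 & 2 & 1 & 3\\
(3,4,4)     & 1/6 & 1 & 1 & 2 & 3
\end{array}
$$
For $N\geq 4$ the claim is clear, as $(2,2,2,2)$ has $v=0$. For $N=3$ we use Step~2. If $(\lambda_1,\lambda_2)$ were $(2,2)$, $(2,3)$, $(2,4)$ or $(3,3)$, then $\lambda_3\leq\lcm(\lambda_1,\lambda_2)$ would give $v\leq 0$. If it is $(2,5)$, then $\lambda_3\geq 5$ is even and divides $10$, so $\lambda_3=10$. In the remaining cases either $\lambda_1=2$ and $\lambda_2\geq 6$, or $\lambda_1\geq 3$ and $\lambda_2\geq 4$. This proves the claim.

The table now shows that
$$P_{12}\geq 2,\qquad P_4\geq 1,\qquad \max(P_6,P_8)\geq 2,\qquad v\geq 1/6 .$$
The first three inequalities give (1), (2) and (3). Finally, the fractional part of $n(1-1/\lambda_j)$ is at most $1-1/\lambda_j$, so
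$$P_n\geq 1-2n+(n-1)\sum_j\Bigl(1-\frac1{\lambda_j}\Bigr)=(n-1)v-1\geq\frac{n-7}{6}.$$
For $n\geq 14$ this exceeds $1$, which proves (4). \qed

\begin{remark}
We have not assumed that $\chi\geq 0$, as is done in \S 4 of the arXiv version of \cite{CL}. That inequality can fail for quasi-elliptic surfaces, for instance for Raynaud's surfaces in characteristic $3$ (see \cite[\S 3.1]{Gu}). Lemma~\ref{alb} takes its place. The case $g=0$, $\chi=1$ without wild fibres, which is not listed there, is covered by Steps 1--3 like any other.
\end{remark}

\begin{remark}
The limit cases are visible in the table. Catanese and Li exhibit surfaces with $g=\chi=0$ and three tame fibres of multiplicities $(2,6,6)$, respectively $(2,5,10)$. The first has $P_1=P_2=P_3=0$ and $P_{13}=1$. The second has $P_n\leq 1$ for $n\leq 7$. So the numbers $4$, $8$ and $14$ cannot be lowered.

The arXiv version of \cite{CL} leaves undecided one more limit case, with $g=\chi=0$ and a single multiple fibre having $m=8$ and $\nu=2$. It does not occur, since for a single multiple fibre Lemma~\ref{lcm} forces $\nu=1$. This consequence of \cite{KU85} is also used in \cite[\S 5]{BaM}.
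\end{remark}

\begin{thebibliography}{Mum69}

\bibitem[Bad01]{Bad} L. B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, New York, 2001.

\bibitem[BaM26]{BaM} J. Baudin, G. Martin, \emph{Enriques' characterization of Abelian surfaces in positive characteristic}, arXiv:2605.20010.

\bibitem[BT14]{BT14} A. Bertapelle, J. Tong, \emph{On torsors under elliptic curves and Serre's pro-algebraic structures}, Math. Z. 277 (2014), 91--147; arXiv:1204.2805.

\bibitem[Bom73]{Bom73} E. Bombieri, \emph{Canonical models of surfaces of general type}, Publ. Math. IH\'ES 42 (1973), 171--219.

\bibitem[BM76]{BM76} E. Bombieri, D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976), 197--232.

\bibitem[BM77]{BM77} E. Bombieri, D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 23--42.

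\bibitem[CL19]{CL} F. Catanese, B. Li, \emph{Enriques' classification in characteristic $p>0$: the $P_{12}$-theorem}, Nagoya Math. J. 235 (2019), 201--226; arXiv:1703.00293.

\bibitem[Eke88]{Eke88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES 67 (1988), 97--144.

\bibitem[Enr14]{Enr14} F. Enriques, \emph{Sulla classificazione delle superficie algebriche e particolarmente sulle superficie di genere lineare $p^{(1)}=1$}, Rend. Accad. Lincei (5) 23 (1914).

\bibitem[Gu14]{Gu} Y. Gu, \emph{On algebraic surfaces of general type with negative $c_2$}, arXiv:1412.0256.

\bibitem[Kat17]{Kat} T. Katsura, \emph{On the multicanonical systems of quasi-elliptic surfaces in characteristic~3}, arXiv:1704.03551.

\bibitem[KS20]{KS} T. Katsura, N. Saito, \emph{On the multicanonical systems of quasi-elliptic surfaces}, arXiv:2006.11959.

\bibitem[KU85]{KU85} T. Katsura, K. Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985), 291--330.

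\bibitem[Mum69]{Mum69} D. Mumford, \emph{Enriques' classification of surfaces in char~$p$: I}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 325--339.

\bibitem[Ray76]{Ray76} M. Raynaud, \emph{Surfaces elliptiques et quasi-elliptiques}, unpublished manuscript, 1976.

\end{thebibliography}

\end{document}
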